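\documentclass[12pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}

\begin{document}
\title{Dynamic Test Design by Delay Accounting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\small\noindent
\citet{CD} determine how a principal without commitment tests an agent who can
manipulate the evidence. The simple Markov equilibrium is unique, its tests are
one-sided away from a single belief, and it takes one of four forms. We give a
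shorter, self-contained proof of their theorem under the same assumptions.
Because the bad type is indifferent about manipulating, his continuation value
determines how long each type waits for a decision. The principal's value is
therefore an explicit function of his, and her gain over stationary testing is
a product of two linear factors. This formula and one logistic equation yield
one-sidedness, the stationary belief, the stopping cutoffs, and the regime
thresholds.

\medskip\noindent
\textit{Keywords}: Dynamic testing, manipulation, Markov equilibrium

\smallskip\noindent
\textit{JEL codes}: C73, D82, D83
\end{quotation}

\section{Introduction}

An employer who evaluates a worker can look for evidence of competence or for
evidence of failure. If she looks too hard, an unsuitable worker finds it
worthwhile to behave like a suitable one, and she learns nothing. How hard she
can look today depends on what he expects to happen tomorrow.

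\citet{CD} model this situation as a continuous-time game with Poisson tests.
Their main result, Theorem~4.1, establishes existence and uniqueness of
equilibrium and sorts the parameters into four regimes: no probation,
fail-only, pass-only, and fail--pass. Their proof analyzes the coupled
differential equations for the principal's value $\Pi$ and the bad type's
value $V$.

In this paper we prove the same theorem without solving or estimating
solutions of the principal's equation. We first show that probation ends only
with a conclusive signal. The principal then loses only through delay, and $V$
measures the delay of both types. It measures the bad type's delay because he
is waiting to be fired. It measures the good type's delay because the bad type
could obtain the same payoff by imitating him. Eliminating the two delays
gives, at every probation belief $\beta$,
\begin{equation}\label{eq:intro}
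\Pi(\beta)-\Pi_S(\beta)=C\,(\beta-\beta^\circ)\,\bigl(V(\beta)-V_S\bigr).
\end{equation}
Here $\Pi_S$ and $V_S$ are the values of stationary testing, and $C>0$ and
$\beta^\circ\in(0,1)$ are explicit constants.

This accounting replaces the main computations of the original proof.
\begin{enumerate}[leftmargin=2em,itemsep=1pt]
\item To exclude two-sided tests, that proof derives the curve on which the
principal is indifferent, computes the drift along it, and tracks it at each
kind of endpoint. Here indifference makes \eqref{eq:intro} vanish, so $V$ is
locally constant and the test is the stationary one.
\item To exclude drift toward certainty, it studies the tails of both
differential equations. Here it is enough that delay is bounded below.
\item To show $\Pi>\Pi_S$, it uses integrating factors. Here one reads off two
signs.
\item To locate a stopping cutoff, it computes a limit of $\Pi$ and checks the
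direction of every crossing. Here the cutoff is where a sum of two increasing
functions reaches a given level.
\end{enumerate}
In suitable units the pass and fail sides are also mirror images, so only one
of them needs an argument. A single construction covers all regimes with
probation: the stationary belief is the feasible belief closest to
$\beta^\circ$.

\subsection{Related literature}

The model, the equilibrium concept, and the theorem are due to \citet{CD},
whose proof is the only earlier one we know. We keep their plan of attaching
each learning region to a stationary belief, and their equations for $V$. We
also keep two of their observations: a binding incentive constraint makes the
test rates continuous, and a two-sided test requires $\Pi=\Pi_S$. Our
Lemma~\ref{lem:endpoint} does the work of their Lemma~3.2 and part of their
Step~2.

Accounting by discounted waiting times also appears in their paper, for other
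purposes. They use it to bound the commitment payoff in their Theorem~6.1. In
proving their Proposition~7.1, they express $V$ through the good type's delay,
as a consequence of the main theorem. Our contribution is to obtain this
relation before the form of the equilibrium is known, to turn it into
\eqref{eq:intro}, and to derive the theorem from it. None of their results is
assumed below.

\citet{CM} study the corresponding problem with an exogenous testing capacity.
Learning that drifts toward a stationary belief comes from their work, as does
the idea of verifying a one-sided test by comparing its value with the
stationary value. Working with odds is standard in the exponential-bandit
literature following \citet{KRC}. For flexible monitoring under commitment,
see \citet{DWY} and \citet{Wong}.

\paragraph{Roadmap.}
Section~\ref{sec:model} recalls the model. Section~\ref{sec:conditions}
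normalizes payoffs and states the accounting identity.
Section~\ref{sec:equilibrium} states the theorem and describes the
equilibrium, and Section~\ref{sec:conclusion} concludes. The proofs are in
Appendix~\ref{sec:proofs}. They use only calculus and the Picard--Lindel\"of
theorem for scalar equations.

\section{Model}\label{sec:model}

A principal (she) faces an agent (he) who privately knows his type
$\theta\in\{B,G\}$, where $B<0<G$. Both discount at rate $r>0$ in continuous
time. Hiring pays her $\theta$ and pays him $H>0$. Firing pays her $0$ and
pays him $F<0$. Until one of these decisions is made, he is on probation and
she bears a flow cost $k>0$.

During probation she chooses a test $(\lambda_G,\lambda_B)\in\mathbb R_+^2$.
An agent with hidden effort $e\in[0,1]$ passes, and is hired, at rate
$e\lambda_G$. He fails, and is fired, at rate $(1-e)\lambda_B$. The good type
always has $e=1$. The bad type chooses $e$ at flow cost $ce$, where $c>0$.

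\subsection{Simple Markov assessments}

The state is the probability $\beta$ of the good type. On path, the bad type
is prescribed $e=0$.

\begin{definition}\label{def:assessment}
A \emph{simple Markov assessment} assigns to each $\beta\in[0,1]$, in a Borel
way, an action (fire, keep on probation, or hire) and a test
$(\lambda_G(\beta),\lambda_B(\beta))$. Write $\Delta:=\lambda_B-\lambda_G$.
Let $\cK$ be the set of probation beliefs and
$\cS:=\{\beta\in\cK:\Delta(\beta)=0\}$ the set of \emph{stationary} beliefs.
The assessment is \emph{admissible} if $\cS$ is finite, $\cK\setminus\cS$ is a
finite union of open intervals of $\mathbb R$, and on each of its connected
components the rates are bounded and $\Delta$ is locally Lipschitz with
constant nonzero sign.
\end{definition}

All assessments below are admissible, and \emph{component} means a connected
component of $\cK\setminus\cS$. We write $M<\infty$ for a bound on both rates
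over $\cK$.

\paragraph{Belief dynamics.}
Let $x:=\log(\beta/(1-\beta))$, and write $f_x=\beta(1-\beta)f'$ for
derivatives in $x$. A dot denotes a time derivative along the no-news path
$\beta_t$. By Bayes' rule, $\dot x=\Delta$. Within a component the path is
unique and strictly monotone. An endpoint reached in finite time lies in
$(0,1)$, since $|\Delta|\le M$. There either the principal stops, or the
belief is stationary and the path rests forever.

\paragraph{Continuation values.}
Let $\Pi(\beta)$ and $V(\beta)$ be the expected discounted payoffs of the
principal and the bad type. They are $(0,F)$ at firing beliefs and
$(h(\beta),H)$ at hiring beliefs, where $h(\beta):=\beta G+(1-\beta)B$. On
$\cK$ the decision is almost surely delayed, so $F<V<H$. The discounted
probability that type $\theta$ has produced no signal by time $t$ is
\[
D_\theta(t):=\exp\Bigl(-rt-\int_0^t\lambda_\theta(\beta_u)\,du\Bigr).
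\]
For every finite $t$, up to and including the time at which the path reaches a
stopping belief, conditioning on the first signal gives
\begin{equation}\label{eq:recursion}
V(\beta_0)=\int_0^t D_B(u)\lambda_B(\beta_u)F\,du+D_B(t)V(\beta_t).
\end{equation}
Hence $V(\beta_t)$ is locally absolutely continuous in $t$, including on
arrival at an endpoint, and $\dot V=rV+\lambda_B(V-F)$ almost everywhere.
Every point of a component is crossed by a path, so $V$ is continuous on each
component.

\section{Incentive and optimality conditions}\label{sec:conditions}

\subsection{The bad type's incentive constraint}

A test $(\ell_G,\ell_B)\in\mathbb R_+^2$ is compatible with shirking when
$\ell_G(H-V)+\ell_B(V-F)\le c$.\footnote{\citet{CD} write this constraint with
one-sided limits of $V$. Their equilibrium definition invokes it only on
components, where $V$ is continuous, so the two versions agree.} Set
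\[
v:=\frac{V-F}{H-F},\qquad
\lambda_S:=\frac{c}{H-F},\qquad
\rho_G:=\frac{rH+c}{H-F},\qquad
\rho_B:=\frac{-rF}{H-F}.
\]
The three constants are positive, and $\rho_G+\rho_B=r+\lambda_S$. The
constraint becomes the \emph{budget}
\begin{equation}\label{eq:budget}
(1-v)\ell_G+v\ell_B\le\lambda_S .
\end{equation}
Where the prescribed test makes the budget bind,
\begin{gather}
\lambda_G=\lambda_S-v\Delta,\qquad
\lambda_B=\lambda_S+(1-v)\Delta,\label{eq:rates}\\
\dot v=(r+\lambda_B)v-\rho_B=\rho_G-(r+\lambda_G)(1-v)
\quad\text{a.e.}\label{eq:vdot}
\end{gather}
The first equality in \eqref{eq:vdot} restates the equation for $\dot V$ and
holds whether or not the budget binds.

\subsection{Minimal guarantees for the principal}

The stationary test $(\lambda_S,\lambda_S)$ makes the budget bind at every
$v$. Using it until a signal arrives gives the players
\[
\Pi_S(\beta):=\frac{\lambda_S\beta G-k}{r+\lambda_S},\qquad
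V_S:=\frac{\lambda_SF}{r+\lambda_S},\qquad\text{that is,}\quad
v_S:=\frac{\rho_B}{r+\lambda_S}.
\]
The first equilibrium requirement is the lower bound
\begin{equation}\tag{LB}\label{LB}
\Pi\text{ is continuous and }\Pi\ge\max\{0,h,\Pi_S\}\text{ on }[0,1].
\end{equation}

We work with the principal's \emph{loss} relative to full information,
$L:=\beta G-\Pi$. Firing loses $\beta G$ and hiring loses $(1-\beta)|B|$.
Postponing the correct decision costs $w_G:=rG+k$ per unit of time with the
good type and $w_B:=k$ with the bad type. Put $w:=\beta w_G+(1-\beta)w_B$. The
inequality in \eqref{LB} then says
\begin{equation}\label{eq:bounds}
L\le L_0:=\min\{\beta G,(1-\beta)|B|\}
\qquad\text{and}\qquad
L\le L_S:=\frac{w}{r+\lambda_S}.
\end{equation}
The two stopping losses coincide at $\beta^*:=|B|/(G+|B|)$. Of the ratios
\begin{equation}\label{eq:ratios}
\frac{L_S}{\beta}=\frac{w_G+w_Be^{-x}}{r+\lambda_S},\qquad
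\frac{L_S}{1-\beta}=\frac{w_Ge^{x}+w_B}{r+\lambda_S},
\end{equation}
the first has strictly negative slope and the second strictly positive slope.

\subsection{Principal's optimality}

A test contributes
$\Psi(\ell_G,\ell_B):=(\ell_B-\ell_G)\Pi_x+\beta\ell_G(G-\Pi)-(1-\beta)\ell_B\Pi$
to the principal's Bellman equation. The second requirement, imposed at each
$\beta\in\cK\setminus\cS$, is pointwise optimality: $\Pi$ is differentiable at
$\beta$, the prescribed test satisfies \eqref{eq:budget}, and
\begin{equation}\tag{PO}\label{PO}
r\Pi+k=\Psi(\lambda_G,\lambda_B)\ge\Psi(\ell_G,\ell_B)
\quad\text{for every test satisfying \eqref{eq:budget}.}
\end{equation}
In terms of the loss, $\Psi=\ell_Gm_G+\ell_Bm_B$ and $r\Pi+k=\lambda_S\mu$,
where
\[
m_G:=\beta L+L_x,\qquad m_B:=(1-\beta)L-L_x,\qquad
\mu:=\frac{w-rL}{\lambda_S}.
\]
Since $w-rL_S=\lambda_SL_S>0$, condition \eqref{LB} implies
\begin{equation}\label{eq:chain}
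m_G+m_B=L\le L_S\le\mu,\qquad \mu>0.
\end{equation}

\begin{lemma}\label{lem:optimality}
Assume \eqref{LB}, and let $\Pi$ be differentiable at
$\beta\in\cK\setminus\cS$. Then \eqref{PO} holds at $\beta$ if and only if the
budget binds and
\begin{equation}\label{eq:slackness}
\lambda_G>0\ \Rightarrow\ m_G=(1-v)\mu,\qquad
\lambda_B>0\ \Rightarrow\ m_B=v\mu .
\end{equation}
If \eqref{PO} holds with both rates positive, then $L(\beta)=L_S(\beta)$.
\end{lemma}

\subsection{Delay accounting}

The next lemma is the key to the proof. Define
\[
p_G:=\frac{w_G}{\rho_G},\qquad p_B:=\frac{w_B}{\rho_B},\qquad
\beta^\circ:=\frac{p_B}{p_G+p_B}.
\]

\begin{lemma}\label{lem:accounting}
Suppose the no-news path from $\beta$ never leaves $\cK$ and the budget binds
along it. Then, at $\beta$,
\begin{equation}\label{eq:loss}
L=\beta p_G(1-v)+(1-\beta)p_Bv,
\end{equation}
or equivalently,
\begin{equation}\label{eq:product}
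L_S-L=(p_G+p_B)(\beta-\beta^\circ)(v-v_S).
\end{equation}
Moreover, $L\ge\min\{w_G,w_B\}/(r+M)$.
\end{lemma}

The lemma allows two-sided tests and paths that never come to rest. We can
therefore apply it before knowing what the equilibrium looks like.

\begin{remark}[Reflection]\label{rem:reflection}
Exchange $\beta$ with $1-\beta$, $v$ with $1-v$, the subscript $G$ with the
subscript $B$, the error cost $G$ with $|B|$, and firing with hiring. This
reverses the signs of $x$ and $\Delta$. It preserves
\eqref{eq:budget}--\eqref{eq:product} and the values of $(L,v)$ under stopping
and under stationary testing. Each argument that we reflect uses only these
relations, the positivity of the constants, and $\rho_G+\rho_B=r+\lambda_S$.
Its mirror image is therefore valid too.
\end{remark}

\subsection{Endpoint restrictions}

The first hypothesis of Lemma~\ref{lem:accounting} follows from the two
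requirements on the principal.

\begin{lemma}\label{lem:endpoint}
Assume \eqref{LB}, and assume \eqref{PO} on $\cK\setminus\cS$. Then a no-news
path that starts in $\cK$ never leaves $\cK$.
\end{lemma}

\section{Equilibrium}\label{sec:equilibrium}

The following is Definition~4.1 of \citet{CD}.

\begin{definition}
An admissible assessment is an \emph{equilibrium} if it uses the test
$(\lambda_S,\lambda_S)$ on $\cS$, satisfies \eqref{LB}, and satisfies
\eqref{PO} on $\cK\setminus\cS$.
\end{definition}

\subsection{Equilibrium characterization}

Call a component \emph{pass-only} if $\lambda_B=0$ on it and \emph{fail-only}
if $\lambda_G=0$ on it. Define
\[
c_N(k):=\frac{k(H-F)(G+|B|)}{G|B|},\qquad
c_P(k):=\frac{k(H-F)}{G}-rF,\qquad
k_F:=\frac{rBF}{H-F}.
\]

\begin{theorem}[Cetemen and Dilm\'e]\label{thm:main}
We have $c_N(k)<c_P(k)$ whenever $k<k_F$. An equilibrium exists for all
parameter values and takes the following form.
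\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=2.5em,itemsep=1pt]
\item \textbf{No probation.} For $c\le c_N(k)$, there is no component.
\item \textbf{Fail-only.} For $k\ge k_F$ and $c>c_N(k)$, there is a single
component. It is fail-only and has a stationary right endpoint.
\item \textbf{Pass-only.} For $k<k_F$ and $c_N(k)<c\le c_P(k)$, there is a
single component. It is pass-only and has a stationary left endpoint.
\item \textbf{Fail--pass.} For $k<k_F$ and $c>c_P(k)$, there are two
components. They meet at a stationary belief, with fail-only testing on its
left and pass-only testing on its right.
\end{enumerate}
Probation is always confined to $[\varepsilon,1-\varepsilon]$ for some
$\varepsilon>0$. Two equilibria can differ only in the tests assigned to
stopping beliefs and, when $c\le c_N(k)$, in the action at $\beta^*$. That
action can be firing or hiring, and when $c=c_N(k)$ it can also be stationary
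probation. None of these choices affects $\Pi$.
\end{theorem}

\subsection{Regions}\label{sec:regions}

Fix $s\in(0,1)$. Consider testing that exhausts the budget and drives the
belief toward $s$:
\begin{equation}\label{eq:policy}
(\lambda_G,\lambda_B)=
\begin{cases}
(0,\ \lambda_S/\hat v), & \beta<s,\\
(\lambda_S,\ \lambda_S), & \beta=s,\\
(\lambda_S/(1-\hat v),\ 0), & \beta>s.
\end{cases}
\end{equation}
Here $\hat v$ is the continuous solution of
\begin{equation}\label{eq:logistic}
\hat v(s)=v_S,\qquad
\lambda_S\hat v_x=
\begin{cases}
\hat v\,[\rho_G-r(1-\hat v)], & \beta<s,\\
(1-\hat v)(\rho_B-r\hat v), & \beta>s,
\end{cases}
\end{equation}
which is \eqref{eq:vdot} divided by $\dot x$. Define $\hat L$ by putting
$\hat v$ into \eqref{eq:loss}, so that $(\hat L,\hat v)$ also satisfies
\eqref{eq:product}. We call this pair the \emph{profile anchored at $s$}.

\begin{lemma}\label{lem:profile}
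Equation \eqref{eq:logistic} has a unique solution on $(0,1)$. It is strictly
increasing and takes values in $(0,1)$. In addition:
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=2.5em,itemsep=1pt]
\item $\hat L/(1-\beta)$ increases strictly to $\infty$ as $\beta$ rises from
$s$ to $1$, and $\hat L/\beta$ increases strictly to $\infty$ as $\beta$ falls
from $s$ to $0$;
\item the profile satisfies $m_G=(1-\hat v)\mu$ above $s$ and $m_B=\hat v\mu$
below $s$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:components}
In any equilibrium, $\cK\subset[\varepsilon,1-\varepsilon]$ for some
$\varepsilon>0$. Each component is either pass-only with a stationary left
endpoint $s\ge\beta^\circ$, or fail-only with a stationary right endpoint
$s\le\beta^\circ$. On that component, $(L,v)$ is the profile anchored at $s$
and the tests are \eqref{eq:policy}.
\end{lemma}

It remains to choose the anchor and the cutoffs. Stationary testing is at
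least as good as stopping on
\[
J:=\{\beta\in[0,1]:L_S(\beta)\le L_0(\beta)\}.
\]
The proof shows that $J$ is a compact interval, empty exactly when $c<c_N(k)$.
The anchor is the point $s^*$ of $J$ closest to $\beta^\circ$, and the
probation set is
\begin{equation}\label{eq:cutoffs}
\cK=(\underline\beta,s^*)\cup\{s^*\}\cup(s^*,\overline\beta),
\qquad\text{where}\quad
\frac{\hat L(\underline\beta)}{\underline\beta}=G,\quad
\frac{\hat L(\overline\beta)}{1-\overline\beta}=|B|
\end{equation}
and $\underline\beta\le s^*\le\overline\beta$. Regimes (ii), (iii), and (iv)
correspond to $s^*$ being the right end, the left end, and an interior point
of a nondegenerate $J$.

\begin{remark}
Shirking is optimal against all effort paths, not only locally. In equilibrium
the budget binds on $\cK$. Averaging the two expressions in \eqref{eq:vdot}
with weights $1-e_t$ and $e_t$ gives
\[
\dot V=[r+e_t\lambda_G+(1-e_t)\lambda_B]V
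-[e_t\lambda_GH+(1-e_t)\lambda_BF-ce_t].
\]
Since $V$ is bounded, integration shows that every measurable effort path
earns exactly $V$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

The bad type's indifference ties together the waiting times of the two types.
It thereby reduces the phase diagram of \citet{CD} to the position of one
belief, $\beta^\circ$, relative to one interval, $J$. The argument relies on
the common discount rate, which makes both players measure delay in the same
way. It does not cover their extension to unequal discount rates.

\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Proofs of results in Section~\ref{sec:conditions}}

\begin{proof}[Proof of Lemma~\ref{lem:optimality}]
Each side of the equivalence implies
\begin{equation}\label{eq:dual}
m_G\le(1-v)\mu,\qquad m_B\le v\mu .
\end{equation}
Under \eqref{PO}, this follows by trying the tests $(\lambda_S/(1-v),0)$ and
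$(0,\lambda_S/v)$. If instead the budget binds and \eqref{eq:slackness} holds,
some rate is positive. One inequality in \eqref{eq:dual} is then an equality,
and the other follows from $m_G+m_B\le\mu$.

Given \eqref{eq:dual} and $\mu>0$, every test within the budget satisfies
\[
\ell_Gm_G+\ell_Bm_B\le\mu\,[(1-v)\ell_G+v\ell_B]\le\lambda_S\mu .
\]
The prescribed test attains $\lambda_S\mu$ exactly when \eqref{eq:slackness}
holds and the budget binds. This proves the equivalence. If both rates are
positive, adding the equalities in \eqref{eq:slackness} gives $L=\mu$, so
$L=L_S$ by \eqref{eq:chain}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:accounting}]
Let $Q_\theta:=\int_0^\infty D_\theta\,dt\ge1/(r+M)$ be the expected
discounted time that type $\theta$ spends on probation. The good type is never
fired and the bad type is never hired. The principal thus earns
$G(1-rQ_G)-kQ_G$ from the former and $-kQ_B$ from the latter, so
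\[
L=\beta w_GQ_G+(1-\beta)w_BQ_B .
\]
This gives the lower bound. By \eqref{eq:vdot},
\[
\frac{d}{dt}\bigl[D_Bv\bigr]=-\rho_BD_B,\qquad
\frac{d}{dt}\bigl[D_G(1-v)\bigr]=-\rho_GD_G .
\]
Integrating over $[0,\infty)$ yields $v=\rho_BQ_B$ and $1-v=\rho_GQ_G$, which
proves \eqref{eq:loss}. Subtracting \eqref{eq:loss} from the identity
$L_S=\beta p_G(1-v_S)+(1-\beta)p_Bv_S$ gives \eqref{eq:product}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:endpoint}]
Suppose a path in a component $I$ reaches a stopping belief $z\in(0,1)$ in
finite time. By reflection, assume that the principal fires at $z$. Put
$R:=L/\beta$ and $R_S:=L_S/\beta$. Then $R$ is continuous,
$R\le\min\{G,R_S\}$, and $R(z)=G$. As $\beta\to z$ within $I$, we have $v\to0$
by \eqref{eq:recursion}. The budget binds by Lemma~\ref{lem:optimality}, and
$\Delta$ is bounded, so \eqref{eq:rates} gives $\lambda_G>0$ near $z$.

If $I$ lies to the left of $z$, then $\lambda_B>\lambda_G>0$ near $z$, and
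$R=R_S$ there by Lemma~\ref{lem:optimality}. Thus $R$ decreases strictly to
$R(z)=G$, contradicting $R\le G$.

If $I$ lies to the right of $z$, then $\beta R_x=m_G-L=(1-v)\mu-L$ near $z$.
By the mean value theorem and \eqref{eq:chain}, $R$ has a right derivative at
$z$ with
\[
zR_x(z+)=\mu(z)-L(z)\ge L_S(z)-L(z)\ge0 .
\]
This derivative cannot be positive, since $R\le R(z)$. Hence $R_x(z+)=0$ and
$R(z)=R_S(z)$. But $R_S$ has strictly negative slope, so $R>R_S$ just to the
right of $z$, a contradiction.
\end{proof}

\subsection{Proofs of results in Section~\ref{sec:regions}}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
By reflection, consider $\beta\ge s$. Because $\rho_B-rv_S=\lambda_Sv_S$, the
polynomial $(1-v)(\rho_B-rv)$ is positive at $v_S$. It vanishes at $1$. The
solution of \eqref{eq:logistic} is therefore unique, exists for all larger
$x$, increases strictly, and stays below $1$.

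From $\hat v\ge v_S$ we get $\hat v_x\le v_S(1-\hat v)$. Hence $e^x(1-\hat v)$
has logarithmic derivative at least $1-v_S>0$. Part (a) follows, since
\[
\frac{\hat L}{1-\beta}=p_Ge^x(1-\hat v)+p_B\hat v .
\]
For (b), note that $m_G=(1-\beta)\bigl(\hat L/(1-\beta)\bigr)_x$. Using
\eqref{eq:logistic} and $\rho_G+\rho_B=r+\lambda_S$,
\begin{align*}
m_G&=\beta p_G(1-\hat v-\hat v_x)+(1-\beta)p_B\hat v_x\\
&=\frac{1-\hat v}{\lambda_S}
\Bigl\{\beta p_G[\rho_G-r(1-\hat v)]+(1-\beta)p_B(\rho_B-r\hat v)\Bigr\}
=(1-\hat v)\,\frac{w-r\hat L}{\lambda_S}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:components}]
The budget binds on $\cS$ by definition and on $\cK\setminus\cS$ by
Lemma~\ref{lem:optimality}. By Lemma~\ref{lem:endpoint},
Lemma~\ref{lem:accounting} then applies throughout $\cK$. So $L$ is bounded
away from zero on $\cK$. Since $L\le L_0$, the set $\cK$ is bounded away from
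$0$ and $1$.

The rates are continuous on each component, by \eqref{eq:rates}. If both were
positive at some point of a component, they would be positive on an open
subinterval not containing $\beta^\circ$. There $L=L_S$ by
Lemma~\ref{lem:optimality}, so $v\equiv v_S$ by \eqref{eq:product}. Equation
\eqref{eq:vdot} would then give $\lambda_G=\lambda_B=\lambda_S$, contradicting
$\Delta\ne0$. As $\Delta$ has constant sign, each component is pass-only or
fail-only.

By reflection, consider a pass-only component. On it,
$\dot x=-\lambda_G=-\lambda_S/(1-v)<-\lambda_S$. The path therefore reaches the
left endpoint $s>0$ in finite time, and $s\in\cS$ by Lemma~\ref{lem:endpoint}.
By \eqref{eq:recursion}, $v(s+)=v_S$. The equation $\dot v=rv-\rho_B$ has a
continuous right-hand side, so it holds everywhere on the component. Dividing
it by $\dot x$ shows that $v$ solves \eqref{eq:logistic}. Thus $v=\hat v$, and
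$L=\hat L$ by \eqref{eq:loss}. Finally, $v>v_S$ and $L\le L_S$ on the
component, so \eqref{eq:product} forces $s\ge\beta^\circ$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
\textbf{Step 1: The interval $J$.}
By \eqref{eq:ratios}, $L_S/L_0$ decreases strictly on $(0,\beta^*]$, increases
strictly on $[\beta^*,1)$, and diverges at $0$ and $1$. At $\beta^*$, the
difference $L_0-L_S$ has the sign of $\lambda_S\beta^*G-k$, which is the sign
of $c-c_N(k)$. Hence $J$ is empty if $c<c_N(k)$. Otherwise
$J=[\beta_{S,0},\beta_{S,h}]\subset(0,1)$, where $L_S/\beta=G$ at
$\beta_{S,0}$ and $L_S/(1-\beta)=|B|$ at $\beta_{S,h}$. This interval equals
$\{\beta^*\}$ if $c=c_N(k)$ and has $\beta^*$ in its interior if $c>c_N(k)$.
In all cases, $L_S<L_0$ exactly on the interior of $J$.

\medskip\noindent
\textbf{Step 2: Existence.}
If $c\le c_N(k)$, then $L_0\le L_S$ everywhere. Taking a best stopping action
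at every belief is therefore an equilibrium.

Now let $c\ge c_N(k)$, and anchor the profile at the point $s^*$ of $J$
closest to $\beta^\circ$. Since $\hat L(s^*)=L_S(s^*)$,
Lemma~\ref{lem:profile}(a) gives a unique $\overline\beta\in[s^*,1)$ as in
\eqref{eq:cutoffs}, and $\overline\beta>s^*$ exactly when $s^*<\beta_{S,h}$.
In that case $s^*\ge\beta^\circ$, so \eqref{eq:product} and \eqref{eq:ratios}
give $\hat L<L_S<\beta G$ above $s^*$. Consequently,
\begin{equation}\label{eq:upper}
\hat L<\min\{L_0,L_S\}\ \text{ on }(s^*,\overline\beta),\qquad
\hat L(\overline\beta)=L_0(\overline\beta),\qquad
\overline\beta\ge\beta_{S,h},
\end{equation}
the last because $L_S(\overline\beta)\ge(1-\overline\beta)|B|$. These
statements also hold when $\overline\beta=s^*=\beta_{S,h}$. Reflection gives
$\underline\beta$ and the mirror image of \eqref{eq:upper}.

Use the tests \eqref{eq:policy} on the set \eqref{eq:cutoffs}, and take the
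better stopping action elsewhere. This assessment is admissible, because
$\hat v$ is smooth on each side of $s^*$ and bounded away from $0$ and $1$ on
$[\underline\beta,\overline\beta]$. Every no-news path in $\cK$ reaches $s^*$
and rests there. Along it, both $\hat v$ and the induced value $v$ satisfy the
first equality in \eqref{eq:vdot}. So $D_B\cdot(v-\hat v)$ is constant and
tends to zero, which gives $v=\hat v$ on $\cK$.

The budget therefore binds, and $L=\hat L$ on $\cK$ by
Lemma~\ref{lem:accounting}. Off $\cK$ we have $L=L_0\le L_S$, since $\cK$
contains the interior of $J$. With \eqref{eq:upper}, its mirror image, and
$s^*\in J$, this proves \eqref{LB}. Lemmas~\ref{lem:profile}(b)
and~\ref{lem:optimality} give \eqref{PO}.

\medskip\noindent
\textbf{Step 3: Uniqueness.}
Take any equilibrium. By \eqref{eq:bounds}, every stopping belief uses a best
stopping action, the interior of $J$ lies in $\cK$, and $\cS\subset J$. If
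$\cS$ is empty, so is $\cK$, by Lemma~\ref{lem:components}. Then $c\le c_N(k)$
and we have the stopping equilibrium of Step~2.

Otherwise let $s\in\cS$, and suppose $s<\beta_{S,h}$. Beliefs just above $s$
lie in the interior of $J$, and $\cS$ is finite, so $s$ is the left endpoint of
a component. If that component were fail-only, Lemmas~\ref{lem:profile}
and~\ref{lem:components} would make both $\beta-\beta^\circ$ and $v-v_S$
negative and increasing on it. By \eqref{eq:product}, $L_S-L$ would have a
positive limit at $s$, although it is continuous and vanishes there. So the
component is pass-only, and $s\ge\beta^\circ$. Together with its reflection,
this shows
\[
s<\beta_{S,h}\ \Rightarrow\ s\ge\beta^\circ,\qquad
s>\beta_{S,0}\ \Rightarrow\ s\le\beta^\circ .
\]
These implications say that no point of $J$ is closer to $\beta^\circ$ than
$s$. Hence $\cS=\{s^*\}$, and by Lemma~\ref{lem:components} every component is
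adjacent to $s^*$ and carries the profile and tests of Step~2.

If $(s^*,z)$ is a component, then $z$ is a stopping belief, so
$\hat L(z)=L_0(z)$ by continuity. Lemma~\ref{lem:profile}(a) excludes
$z>\overline\beta$, and \eqref{eq:upper} excludes $z<\overline\beta$.
Conversely, if $\overline\beta>s^*$, then $s^*<\beta_{S,h}$, and we have just
seen that such a component exists. After reflecting, we conclude that $\cK$ is
the set \eqref{eq:cutoffs}.

The equilibria are thus exactly those of Step~2. The best stopping action is
unique except at $\beta^*$, which is a probation belief when $c>c_N(k)$. When
$c=c_N(k)$, the set \eqref{eq:cutoffs} is $\{\beta^*\}$, and both
constructions give $L=L_0$. This proves the uniqueness statement. The bound on
$\cK$ is part of Lemma~\ref{lem:components}.

\medskip\noindent
\textbf{Step 4: The thresholds.}
Case (i) has been established. Let $c>c_N(k)$. By Step~2, there is a fail-only
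component exactly when $s^*>\beta_{S,0}$, that is, when
$\beta^\circ>\beta_{S,0}$. Likewise, there is a pass-only component exactly
when $\beta^\circ<\beta_{S,h}$. At least one of these inequalities holds.
Since $L_S(\beta^\circ)=\beta^\circ p_G=(1-\beta^\circ)p_B$, the monotonicity
in \eqref{eq:ratios} gives
\begin{align*}
\beta^\circ>\beta_{S,0}
&\iff p_G=\frac{(rG+k)(H-F)}{rH+c}<G
\iff c>c_P(k),\\
\beta^\circ<\beta_{S,h}
&\iff p_B=\frac{k(H-F)}{-rF}<|B|
\iff k<k_F .
\end{align*}
Finally, $c_P(k)-c_N(k)=(H-F)(k_F-k)/|B|$, which is positive for $k<k_F$.
Cases (ii)--(iv) follow.
\end{proof}

\end{document}
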